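\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Stab}{Stab}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defn}[lem]{Definition}

\title{\bf Globally hyperbolic Cone Fields in dimension four:\\ from Topology to Smooth Structure.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that two orientable four-manifolds carrying globally hyperbolic cone fields, for example globally hyperbolic Lorentzian metrics, are diffeomorphic as soon as they are homeomorphic. Nothing is assumed about the Cauchy hypersurfaces, which may be non compact and have infinitely generated fundamental group. This settles the orientable case of a problem of Chernov and Nemirovski. If the Cauchy hypersurfaces are non compact and the fundamental group is torsion free, a proper homotopy equivalence is enough.

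\medskip
\noindent\textbf{R\'esum\'e.}
Deux vari\'et\'es orientables de dimension quatre munies de champs de c\^ones globalement hyperboliques sont diff\'eomorphes d\`es qu'elles sont hom\'eomorphes. Ceci r\'esout, dans le cas orientable, un probl\`eme de Chernov et Nemirovski.

\tableofcontents
\bigskip

A globally hyperbolic space time is a product $N\times\R$. Geroch \cite{Ge} obtained a topological splitting, and Bernal and S\'anchez \cite{BeSa} a smooth one. Bernard and Suhr \cite{BS} deduced the smooth splitting of all globally hyperbolic closed cone fields from their construction of steep Lyapounov functions. In dimension four the difference between the two categories is considerable. An open four-manifold can have uncountably many smooth structures \cite{Ta}. All of them carry stably causal cone fields, because they admit functions without critical points. How many of them are globally hyperbolic?

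Chernov and Nemirovski \cite{CN} found that the answer is at most one in two cases, and called this phenomenon the cosmic censorship of smooth structures. The first case, that of contractible space times, rests on the Poincar\'e conjecture and on work of McMillan \cite{McM}, see also \cite{NC}. The second, that of closed orientable Cauchy hypersurfaces, rests on geometrization and on work of Turaev \cite{Tu}. They left the general case open. The analogous statement fails in higher dimensions, for instance for $S^7\times\R$, see \cite{CN,To}.

We prove uniqueness for all orientable four-manifolds. In the closed case one shows that the space time determines its Cauchy hypersurface. This is false in general, already for $\R^4$. Moreover, open three-manifolds are not classified and need not have a prime decomposition. We therefore construct the diffeomorphism directly in dimension four, guided by the fundamental group at infinity.

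Several ingredients have classical ancestors. Section~\ref{sec-atoms} starts from the end reductions of Brin and Thickstun \cite{BT}. Section~\ref{sec-compact} is a four-dimensional counterpart of Johannson's theory \cite{Jo}. Characteristic submanifolds for a class of manifolds of infinite type were built by Cremaschi \cite{Cr}. The use of signatures for spherical space forms comes from Atiyah, Bott and Milnor \cite{AB}, and the idea that one-handles untangle after multiplication by $\R$ is McMillan's.

\section{Introduction}

Following \cite{BS}, a \emph{closed cone field} on a manifold $X$ is a subset of $TX$ whose union with the zero section is closed, and whose fibers are convex cones, each one either equal to the tangent space or contained in an open half space. Causal curves are the locally Lipschitz curves whose derivative is almost everywhere zero or in the field. The field is \emph{globally hyperbolic} if no fiber is empty or full, if closed causal curves are constant, and if the causal curves from one compact set to another fill a compact set. The future causal vectors of a globally hyperbolic Lorentzian metric are the main example.

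\begin{thm}\label{thm1}
Let $X$ and $X'$ be connected orientable smooth four-manifolds, each carrying a globally hyperbolic closed cone field. If $X$ and $X'$ are homeomorphic, then they are diffeomorphic.
\end{thm}

\begin{cor}
Let $N$ be any connected orientable three-manifold without boundary. A smooth manifold homeomorphic to $N\times\R$ carries a globally hyperbolic cone field if and only if it is diffeomorphic to $N\times\R$.
\end{cor}

\begin{proof}
If $g$ is a complete Riemannian metric on $N$, then $g-dt^2$ is globally hyperbolic. Apply Theorem~\ref{thm1}.
\end{proof}

Theorem~\ref{thm1} follows from a statement about products, proved in Section~\ref{sec-proof}. A manifold is \emph{open} if it is non compact and has no boundary.

\begin{thm}\label{thm2}
Let $N$ and $N'$ be connected orientable open three-manifolds. Assume that
\begin{itemize}
\item[(a)] $N\times\R$ and $N'\times\R$ are homeomorphic, or that
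\item[(b)] they are properly homotopy equivalent and $\pi_1N$ is torsion free.
\end{itemize}
Then $N\times\R$ and $N'\times\R$ are diffeomorphic.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By \cite[Theorem 3 and Corollary 1.8]{BS}, the manifolds $X$ and $X'$ are diffeomorphic to products $N\times\R$ and $N'\times\R$. Comparing third homology groups, we see that $N$ and $N'$ are both closed or both open. The closed case is \cite[Theorem B]{CN}, and the open case is Theorem~\ref{thm2}.
\end{proof}

The proof of Theorem~\ref{thm2} has three parts. We first show that $N$ is obtained, in a limiting sense, by adding one-handles to a disjoint union of simpler manifolds, its atoms (Section~\ref{sec-atoms}). We then treat the main kind of atom. Its coverings with finitely generated groups are handled in Section~\ref{sec-compact}, and we prove in Section~\ref{sec-haken} that the resulting diffeomorphisms converge up to isotopy. Finally we put the one-handles back (Section~\ref{sec-proof}). Since arcs do not knot in dimension four, this last part is a problem about fundamental groups.

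\section{Preliminaries}

Manifolds of dimension three and four are oriented, corners are rounded, and $I=[-1,1]$. A tilde denotes a universal covering, or a preimage in it. When the fundamental groups of two spaces have been identified, maps between them come with equivariant lifts.

\subsection{On three-manifolds}

In this paper a \emph{Haken manifold} is a compact connected irreducible three-manifold, other than the ball, whose boundary is non empty and $\pi_1$-injective. Its group is torsion free, freely indecomposable and not cyclic. An open manifold is \emph{of Haken type} if it is exhausted by $\pi_1$-injective Haken submanifolds. A compact submanifold is \emph{full} if no component of its complement is relatively compact. Exhaustions are taken to consist of full submanifolds.

We use geometrization freely, see \cite{AFW}, together with the following facts.
\begin{itemize}
\item[(F1)] \cite{Wa} A homotopy equivalence between closed irreducible manifolds containing incompressible surfaces is homotopic to a diffeomorphism. For these manifolds and for Haken manifolds, diffeomorphisms which are homotopic as maps of pairs are isotopic, and a diffeomorphism which preserves the fiber subgroups of given Seifert fibrations is isotopic to a fiber preserving one.
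\item[(F2)] \cite[\S5]{Wa}, \cite{FHS} In a compact irreducible manifold, consider systems of disjoint two-sided incompressible surfaces. We allow boundary curves in prescribed incompressible boundary annuli, provided no component is parallel into these annuli. Homotopic systems are isotopic as subsets. A system which is homotopic into a submanifold bounded by another system is isotopic into it.
\item[(F3)] A covering of a manifold of Haken type whose group is that of a Haken manifold is the interior of a Haken manifold. Indeed it is exhausted by compact cores with incompressible boundary, by \cite[Theorem 9.2]{Ca}, and the region between two such cores is a product.
\item[(F4)] \cite{Ha1,Ha2} Call a submanifold of $S^1\times D^2$ or $T^2\times I$ \emph{concentric} if it is the complement of an open collar of the boundary. The space of concentric submanifolds is contractible.
\item[(F5)] \cite{JS} Let $S$ be a boundary component of a Haken manifold, and $S'$ a union of other boundary components. There is a compact essential subsurface of $S$ whose components carry, up to conjugacy, exactly those nontrivial subgroups of $\pi_1S$ which are freely homotopic into $S'$.
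\end{itemize}

\subsection{Back and forth}

By a \emph{move} we mean the end of a compactly supported ambient isotopy.

\begin{lem}\label{zigzag}
Let $\mathcal E$ and $\mathcal E'$ be non empty families of embeddings of compact codimension zero submanifolds of $X$ into $X'$, and of $X'$ into $X$. Assume that for each $e:W\to X'$ in $\mathcal E$ and each compact $K\subset X'$ there exist $e':W'\to X$ in $\mathcal E'$ and a move $g$ such that $g(K\cup e(W))\subset\inte W'$ and $e'ge$ is isotopic to the inclusion. Assume the same with $X$ and $X'$ exchanged. Then there is a diffeomorphism $X\to X'$ whose restrictions to the members of an exhaustion belong to $\mathcal E$, up to composition with moves.
\end{lem}

\begin{proof}
Enlarge both families by composing with moves on either side. By isotopy extension, each member of one family now has a left inverse in the other, defined on any prescribed compact set. Take left inverses alternately, on sets which exhaust $X'$ and $X$. Each embedding extends the inverse of the previous one, and their unions are inverse diffeomorphisms.
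\end{proof}

\subsection{The group at infinity}\label{sec-inf}

Let $N$ be a connected open three-manifold, $\pi=\pi_1N$ and $X=N\times\R$. Given a compact $C\subset X$, the \emph{top} $\wt N\times[t,\infty)$ is disjoint from $\wt C$ for large $t$. It is simply connected and invariant, so it can serve as a base point. We set
$$F(C)=\pi_1(\wt X-\wt C,\mathrm{top}),\qquad\text{so that}\qquad \pi_1(X-C)=F(C)\rtimes\pi .$$
If $C=P\times[-r,r]$, then $\wt X-\wt C$ is the union of a simply connected upper half and a simply connected lower half, which meet in $(\wt N-\wt P)\times\R$. Van Kampen's theorem gives:

\begin{lem}\label{graph}
The group $F(P\times[-r,r])$ is the fundamental group of the graph which has two vertices, top and bottom, joined by one edge for each element of $O(P):=\pi_0(\wt N-\wt P)$.
\end{lem}

For a full exhaustion the maps between these groups are onto. We set
$$F(X)=\varprojlim F(C),\qquad E(X)=F(X)\rtimes\pi,$$
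with the inverse limit topology. Two homomorphisms into $E(X)$ are called \emph{conjugate} if they are conjugate by an element of $F(X)$. Let $h:X\to X'$ be a proper homotopy equivalence between two such products, which we use to identify their fundamental groups. It induces an isomorphism of topological groups $h_*:E(X)\to E(X')$ over $\pi$, well defined up to conjugacy.

If $N$ and $N'$ are of Haken type, then conversely every such isomorphism is induced by a proper homotopy equivalence. Indeed, for a Haken exhaustion $P_i$ the neighborhoods of infinity $X-(P_i\times[-i,i])$ are aspherical. The maps and homotopies are prescribed on one-skeleta by the isomorphism, and extend cell by cell inside these neighborhoods.

\section{The atoms of an open three-manifold}\label{sec-atoms}

\begin{defn}
The manifold $N$ is \emph{built on} the open subset $U$ if, for all compact sets $P\subset U$ and $K\subset N$, a move whose isotopy fixes $P$ carries $K$ into a submanifold obtained from a compact submanifold of $U$ containing $P$ by attaching handles of index at most one.
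\end{defn}

This relation is transitive, because such handles can be shrunk towards a graph.

\begin{prop}\label{atoms}
Every connected open three-manifold $N$ is built on an open set $U$ whose components, called \emph{atoms}, are $\pi_1$-injective and of the following kinds:
\begin{itemize}
\item[$\cdot$] manifolds of Haken type;
\item[$\cdot$] \emph{punctured atoms} $A-\{\mathrm{point}\}$, with $A$ closed, irreducible and not simply connected;
\item[$\cdot$] copies of $S^2\times\R$;
\item[$\cdot$] exactly one open ball.
\end{itemize}
\end{prop}

\begin{proof}
We first construct compact submanifolds $R_i$ with $\pi_1$-injective boundary, starting from a ball $R_1$. Given $R_i$, take a compact submanifold containing in its interior both $R_i$ and the $i$-th member of an exhaustion. Compress its boundary, inwards or outwards, as long as possible, and call the result $R_{i+1}$. The disks can be chosen disjoint from $R_i$ since $\partial R_i$ is $\pi_1$-injective. Each compression adds a two-handle or removes a one-handle, so $N$ is built on $R=\bigcup R_i$.

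Take the sphere components of all $\partial R_i$, and in each $R_{i+1}-R_i$ finitely many spheres which decompose it into punctured irreducible manifolds. Remove collars of these spheres from $R$, and call the components \emph{chambers}. When its spheres are capped off, a chamber becomes either closed and irreducible, or of Haken type.

We give each compact chamber an \emph{exit}, one of its boundary spheres, in such a way that following exits never produces a cycle, and that only finitely many chambers lead to a given compact chamber. To do so, exhaust the set of compact chambers by finite sets $\mathcal Y_n$ such that, in the adjacency graph, each component of the complement of $\mathcal Y_n$ is infinite or contains a non compact chamber. Let the chambers of $\mathcal Y_n-\mathcal Y_{n-1}$ exit along shortest paths which leave $\mathcal Y_n$ and avoid $\mathcal Y_{n-1}$.

In a compact chamber, join the other boundary spheres to the exit by disjoint arcs. In a non compact chamber, join the boundary spheres to infinity by disjoint rays which never reenter a member of a fixed exhaustion. Let $U$ consist of the interiors of the chambers minus these arcs and rays, and of the open collars of the spheres which are not exits. Its components have the announced kinds, except that there may be several balls. We keep the one inside $R_1$ and regard the others as zero-handles.

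It remains to see that $R$ is built on $U$. A compact subset of $R$ lies in a finite union of compact chambers, compact parts of non compact chambers, and collars. We may assume that this union contains the collars of all spheres it meets, and every chamber which exits through one of them. Consider a chamber in it whose exit, or outer boundary, is not attached to anything. Starting from there, dig thin tunnels along the arcs or rays. This changes the union only by an isotopy. Each other boundary sphere now has an exposed disk, so its collar is attached to the chamber along a disk, that is by a one-handle. Removing these handles frees the exits of the preceding chambers, and we continue with them. After finitely many steps we are left with a compact subset of $U$. All these operations can avoid a given compact subset of $U$.
\end{proof}

Let $\Lambda$ be the set of components $\wt U_a$ of the preimage of $U$ in $\wt N$, and let $G_a\subset\pi$ be the stabilizer of $a\in\Lambda$. We write $\wt X_a=\wt U_a\times\R$ and $X_a=\wt X_a/G_a$. We exhaust $U$ by compact sets $P_i$, each of which meets finitely many atoms, in a full Haken submanifold or in a standard compact core.

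\begin{lem}\label{props}
\begin{itemize}
\item[(a)] The maps $H_1(U;\Z/2)\to H_1(N;\Z/2)$ and $H_2(U)\to H_2(N)$ are injective. The number of atoms $S^2\times\R$ is the rank of the image of $\pi_2N$ in $H_2(N)$.
\item[(b)] We have $G_a\cap G_b=1$ for $a\neq b$. Every finitely presented freely indecomposable subgroup of $\pi$, other than $\Z$, lies in some $G_a$.
\item[(c)] $F(X)=\varprojlim F(P_i\times[-i,i])$.
\item[(d)] Let $C\subset U\times\R$ be compact, with all sets $\wt X_a-\wt C$ connected. Then $F(C)$ is the free product of the groups $F_a(C):=\pi_1(\wt X_a-\wt C,\mathrm{top})$, $a\in\Lambda$.
\end{itemize}
In particular $E(X_a)$ is a closed subgroup of $E(X)$.
\end{lem}

\begin{proof}
Any chain or homotopy can be moved, relative to a compact subset of $U$, into a manifold which has the homotopy type of a compact part of $U$ with a graph attached. This gives (a). It also gives (b), by Kurosh's theorem and the malnormality of free factors.

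For (c), let $K\subset N$ be compact, and let a move $g$ carry $K$ into the union of a subset of $P_i$ and of handles. Let $K^+$ be a compact set containing this union, $P_i$, and the support of the isotopy. A path in $\wt N-\wt P_i$ with ends outside $\wt K^+$ can be pushed off the handles, and its image under $g^{-1}$ then avoids $\wt K$. Moreover $P_i$ is full in $N$, since $H_2(U)\to H_2(N)$ is injective. Hence $O(K^+)\to O(K)$ factors through the surjection $O(K^+)\to O(P_i)$, and Lemma~\ref{graph} applies.

For (d), suppose first that $C=P_i\times[-i,i]$. The open sets $\wt N-\wt P_i$ and $\wt U$ cover the simply connected manifold $\wt N$. So the incidence graph with vertices $O(P_i)\sqcup\Lambda$ and edges $\pi_0(\wt U-\wt P_i)$ is a tree, and the claim follows from Lemma~\ref{graph}. A general $C$ lies in some $P_i\times[-i,i]$. We then add the sets $\wt X_a-\wt C$ to the complement of the latter and apply van Kampen's theorem.
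\end{proof}

\section{Compact manifolds}\label{sec-compact}

\subsection{The canonical decomposition}

Let $M$ be a Haken manifold. The torus decomposition of the double $DM=\partial(M\times I)$, with its geometric structures, can be chosen invariant under the reflection. The tori not contained in $\partial M$ give a family $\A$ of essential annuli and tori in $M$, see \cite{Bo,JS,Jo,MS}. It cuts $M$ into \emph{pieces}. The \emph{frontier} of a piece is the part of its boundary which comes from $\A$. Its \emph{free boundary} is the part in $\partial M$, the tori of the decomposition of $DM$ excepted. There are three kinds of pieces:
\begin{itemize}
\item[$\cdot$] A \emph{rigid} piece is either Seifert fibered without free boundary, or hyperbolic of finite volume with totally geodesic, possibly empty, free boundary.
\item[$\cdot$] A \emph{window} is an $I$-bundle over a surface which is closed or has negative Euler characteristic. Its free boundary is the $\partial I$-bundle.
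\item[$\cdot$] A \emph{flexible} piece is Seifert fibered, with non empty saturated free boundary, and is not a window.
\end{itemize}
The lifts of the components of $\A$ are called \emph{walls}. They are the edges of a tree $T(M)$ on which $\pi_1M$ acts, with abelian edge stabilizers. A rigid twisted $I$-bundle over the Klein bottle gives a \emph{Klein vertex}, which has two neighbors. The other Seifert fibered pieces give \emph{Seifert vertices}. When $\pi_1M$ is not virtually abelian, we have the following standard properties.
\begin{itemize}
\item[(J1)] A system of essential annuli and tori can be isotoped off $\A$ so that each component is parallel to a component of $\A$, or vertical in a window or in a Seifert fibered piece.
\item[(J2)] If $c\ne1$ fixes two edges at a vertex, then this vertex is Klein, or it is Seifert and $c$ is a power of its fiber. The fibers of distinct Seifert vertices are not commensurable. Hence the fixed set of $c$ has diameter at most four.
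\item[(J3)] The fiber of a flexible vertex preserves no component of $\partial\wt M$ which lies beyond a torus wall of this vertex.
\end{itemize}

\subsection{Cuts}

Let $Y$ be a flexible piece with base orbifold $B$. Then $Y\times I$ fibers over the orbifold $H=B\times I$. The boundary of $H$ consists of a frontier, made of disks and annuli, and of the double $\partial_0H$ of $B$ along its free boundary. The orbifold $H$ is obtained by attaching one-handles to a collar of its frontier and to balls containing at most one singular arc.

Below, disks are disjoint from the singular set. Cutting $H$ along disks with boundary in $\partial_0H$ gives orbifolds of the same form, and these are irreducible. In $H$ and in its suborbifolds, disjoint simple boundary curves which are trivial in the orbifold group bound disjoint disks. This is the equivariant Dehn lemma \cite{MY}, applied in a finite manifold covering.

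A \emph{cut} of $H$ is obtained by cutting along disks with boundary in $\partial_0H$, keeping one component, and removing an open collar of its new boundary $\partial_0$. A cut $H_1$ meets each frontier component in a concentric copy or not at all. The map $\pi_1\partial_0H\to\pi_1(H-H_1)$ is onto, and we denote its kernel by $\kappa(H_1)$.

\begin{lem}\label{cuts}
Let $H_1$ and $H_2$ be cuts which meet a common frontier component or, if the frontier is empty, have infinite groups. If $\kappa(H_2)\subset\kappa(H_1)$, then $H_1$ is isotopic to a cut of $H_2$. If the kernels are equal, then $H_1$ is isotopic to $H_2$.
\end{lem}

\begin{proof}
Choose disks defining $H_2$. If the frontier is empty, take enough of them for all other components to have finite groups. Their boundaries bound disjoint disks in $H-H_1$, which are isotopic to the original ones by irreducibility. So we can isotope $H_1$ off the disks, and the hypothesis puts it in the component which defines $H_2$. Surger the disks defining $H_1$ along outermost arcs of intersection, until they are disjoint from those defining $H_2$. An outermost disk inside the collar of $H_1$ only cuts off a ball from this collar. The new disks therefore still define $H_1$, which is thus a cut of $H_2$.

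If the kernels are equal, then $\pi_1(H-H_2)\to\pi_1(H-H_1)$ is injective. Since $\partial_0H_2$ is $\pi_1$-injective outside $H_2$, the disks which cut $H_1$ out of $H_2$ are all boundary parallel.
\end{proof}

\subsection{Rigidity of thickenings}

We thicken the components of $\A$ to collars, so that the pieces are disjoint.

\begin{prop}\label{compact}
Let $M$ and $M'$ be Haken manifolds. Every proper homotopy equivalence between the interiors of $M\times I$ and $M'\times I$ is properly homotopic to the restriction of a diffeomorphism $\Phi:M\times I\to M'\times I$ with the following properties. It induces an isomorphism $T(M)\to T(M')$ and maps each $Y\times I$ to $Y'\times I$, for a piece $Y'$ of the same kind. There it is
\begin{itemize}
\item[$\cdot$] a product $f\times(\pm\mathrm{id})$ if $Y$ is rigid,
\item[$\cdot$] a linear map of disk bundles if $Y$ is a window,
\item[$\cdot$] a map preserving the circle fibers if $Y$ is flexible.
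\end{itemize}
Over the collar of a component $A$ of $\A$, it is a path of diffeomorphisms $A\times I\to A'\times I$.
\end{prop}

\begin{proof}
Write $G$ for the common fundamental group. At infinity we have a homotopy equivalence $DM\to DM'$. By (F1) we replace it by a diffeomorphism $\psi$ which respects the torus decompositions and their collars. It lifts $G$-equivariantly to the doubles of $\wt M$ and $\wt M'$. Since $M'$ is aspherical, it suffices to extend $\psi$, after an isotopy, to a diffeomorphism $\Phi$ as stated.

A piece of $\wt M$ with free boundary gives one piece of the double, which is not simply connected. A piece without free boundary gives two simply connected twins. Two simply connected pieces have the same stabilizer only if they are twins. So $\psi$ induces an isomorphism of trees. It preserves the kinds of pieces, since windows are the pieces $Y$ with non cyclic group for which $\pi_1DY\to\pi_1Y$ has infinite cyclic kernel. Here $DY$ is the double along the free boundary.

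\emph{Rigid pieces without free boundary.} The restrictions of $\psi$ to two twins are equivariantly homotopic as maps of pairs. By (F1) we can make them equal.

\emph{Rigid pieces with free boundary.} By Mostow rigidity we make $\psi$ an isometry on $DY$. The folding of the double of $\wt Y$ onto the convex set $\wt Y\subset\mathbb H^3$ preserves lengths. So the set of points of the double where a loxodromic element of $\pi_1Y$ has least displacement is the preimage of its axis. This preimage is a single line exactly when the axis lies in the free boundary. Such axes are dense in the free boundary. Hence $\psi$ preserves the free boundary, and it is the restriction of some $f\times(\pm\mathrm{id})$.

\emph{Windows.} The fiber of the circle bundle $DY$ generates the kernel of the map to $G$. So $\psi$ is isotopic on $DY$ to a linear bundle map, which extends to the disk bundle.

\emph{Flexible pieces.} The fibration of $DY$ is unique up to isotopy, unless $DY$ is the twisted $I$-bundle over the Klein bottle, whose two fibrations are not isomorphic. So we can make $\psi$ fiber preserving. We extend it, preserving fibers, over $A\times I$ for each frontier component $A$. For an annulus this is possible since meridians go to meridians. For a torus we use an equivariant isotopy between the maps at the top and at the bottom. We get a diffeomorphism $\partial H\to\partial H'$ compatible with an isomorphism $\pi_1H\to\pi_1H'$.

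Cut $H$ by disks into balls with at most one singular arc. The images of the boundaries of these disks bound disks in $H'$, which cut it into balls of the same sort. Over a disk we extend across a solid torus, the meridian being preserved by equivariance. Over a ball we have to extend across a quotient $(S^1\times B^3)/(\Z/p)$. An equivariant fiber preserving diffeomorphism of $S^1\times S^2$ is isotopic, through such maps, to a product of linear maps. So it extends.

\emph{Collars.} Over the collar of $A$ we now have two diffeomorphisms $A\times I\to A'\times I$, and $\psi$ gives an isotopy between their restrictions to the boundary. This isotopy extends. Indeed, two diffeomorphisms of a solid torus or of a thickened torus which agree on the boundary, and are homotopic relative to it, are isotopic relative to it. The homotopy is provided by equivariance. Finally, near a torus of $\partial M$ which belongs to the decomposition of $DM$, we have to fill in a loop of diffeomorphisms of this torus. The loop is contractible, again by equivariance.
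\end{proof}

\section{Manifolds of Haken type}\label{sec-haken}

In this section we prove:

\begin{prop}\label{haken}
Let $V$ and $V'$ be of Haken type, let $h:V\times\R\to V'\times\R$ be a proper homotopy equivalence of degree one, and let $G$ be the common fundamental group. There is an orientation preserving diffeomorphism $\Phi:V\times\R\to V'\times\R$ such that $\Phi_*|_G$ and $h_*|_G$ are conjugate.
\end{prop}

If $G$ is finitely generated, this follows from (F3) and Proposition~\ref{compact}. We assume that it is not. We write $X=V\times\R$, $X'=V'\times\R$, and denote by $\bar h$ a proper homotopy inverse of $h$.

Let $P_i$ and $Q_j$ be Haken exhaustions of $V$ and $V'$. All Haken submanifolds considered below are $\pi_1$-injective, and so large that their groups are not virtually abelian. Such a group contains its centralizer in $G$. Otherwise it would stabilize two lifts of the submanifold, and $G$ would contain the product of a closed surface group with $\Z$.

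Set $G_m=\pi_1P_m$. By (F3), the coverings of $V$ and $V'$ with group $G_m$ are the interiors of Haken manifolds $M_m$ and $M'_m$. Let $X_m$ and $X'_m$ be their products with $\R$, and let $h_m$, $\bar h_m$ be the lifts of $h$, $\bar h$. Proposition~\ref{compact} replaces $h_m$ by a diffeomorphism $\Phi_m$. It identifies the trees of the canonical families $\A_m$ and $\A'_m$ with a single tree $T_m$. A fixed Haken submanifold of $V$ or $V'$ lifts to these coverings for large $m$, and we identify it with its lift. We shall show that the maps $\Phi_m$ converge up to isotopy.

\subsection{The limit decomposition}

A Haken submanifold $P$ is \emph{efficient} for a family $\A$ if $\partial P$ meets $\A$ transversally in essential curves, and no component of $\partial P-\A$ is an annulus parallel into $\A$. This is achieved by minimizing the number of intersection curves. Each wall then meets each plane of $\partial\wt P$ in at most one line, for an innermost strip between two such lines would give a parallel annulus. Consequently:
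\begin{equation}\label{conn}
\parbox{12.5cm}{A wall or a piece of the universal covering meets each component of $\wt P$, and each component of the complement of $\wt P$, in a connected set.}
\end{equation}
So the tree dual to $\A\cap P$ embeds in the tree dual to $\A$. If the tori parallel to $\partial P$ have been pushed out of $P$, then $\A\cap P$ consists of essential annuli and tori, and its tree is the minimal subtree of $\pi_1P$.

We put $\A_m$ in this position for all $P_i$ with $i\le m$, and we do likewise for $\A'_m$ and the $Q_j$ which lift. A subgroup is \emph{elliptic} in a tree if it fixes a vertex. We record:
\begin{equation}\label{ell}
\parbox{12.5cm}{The group of a canonical piece of $P_i$ or $Q_j$, other than a window, is elliptic in $T_m$. For $m<n$, the edge groups of the minimal $G_m$-subtree of $T_n$ are elliptic in $T_m$.}
\end{equation}
Both claims follow from (J1). For a Seifert fibered piece, note that the fiber is elliptic, and that its fixed set is invariant under the group of the piece and bounded by (J2).

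\begin{lem}\label{limit}
After passing to a subsequence, there are locally finite families $\A\subset V$ and $\A'\subset V'$ of tori and properly embedded open annuli with the following properties. Up to isotopy, $\A_m=\A$ on $P_i$ and $\A'_m=\A'$ on $Q_j$ for all large $m$. Both families have the same dual $G$-tree $T$, and this identification agrees with those given by the maps $\Phi_m$.
\end{lem}

\begin{proof}
Let $P$ be one of the $P_i$; the argument for $Q_j$ is the same. We claim that the systems $\A_m\cap P$ fall into finitely many isotopy classes. By (J2) and \eqref{conn}, at most four components are mutually parallel. By (F2) it is then enough to bound the number of classes of components.

We apply (J1) in $P$. A vertical component in a Seifert fibered piece does not split the group of this piece, by \eqref{ell}. So it lies over a boundary parallel curve, or over an arc which cuts off a disk without cone points. There are finitely many such classes. Consider next two vertical annuli in a window, coming from indices $m<n$. If their curves intersected essentially, the core of the second would not be elliptic in $T_m$, contrary to \eqref{ell}. A compact surface contains only finitely many classes of pairwise disjoint curves. This proves the claim.

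A diagonal argument makes the class of $\A_m\cap P_i$ eventually constant for each $i$. Choosing representatives inductively, each extending the previous one, we obtain $\A$. We obtain $\A'$ in the same way.

If $\pi_1P_i\subset\pi_1Q_j$, then inside $T_m$ the tree of $P_i$ is the minimal $\pi_1P_i$-subtree of the tree of $Q_j$. This embedding does not depend on $m$. Indeed, by (J2) the tree of $P_i$ is a point or contains two axes with bounded intersection, so it has no nontrivial equivariant automorphism. The same holds with the two sides exchanged, and the two limit trees coincide.
\end{proof}

Each vertex $v$ of $T$ gives a vertex $v_m$ of $T_m$ for large $m$. After a further extraction, the nature of $v_m$ (hyperbolic, Klein, rigid Seifert, flexible or window) is eventually constant. We use the same words for the pieces of $V$ and $V'$.

\begin{lem}\label{persist}
Let $v$ and $w$ be vertices of $T$. For large $m$, each $g\in G_m$ such that $gv_m=w_m$ satisfies $gv=w$.
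\end{lem}

\begin{proof}
We show that, for large $m$ and all $n>m$, the vertex $v_n$ is obtained from $v_m$ by a $G_m$-equivariant rule which depends only on the nature of $v_m$. Then $gv_n=w_n$ for all $n>m$, which implies $gv=w$.

Choose $i$ such that $v$ belongs to the tree of $P_i$. Let $Z$ be the corresponding component of $P_i$ cut along $\A$, and $\Gamma=\pi_1Z$. Either $Z=P_i$, or $v$ has two edges in this tree, whose stabilizers in $\Gamma$ are nontrivial.

Suppose $v_m$ is hyperbolic or a window. Then $\Gamma$ is not abelian, so $v_n$ is its only fixed vertex in $T_n$. The group $\Stab(v_m)$ is elliptic in $T_n$. In the hyperbolic case this is \eqref{ell}. In a window the surface $\partial P_i$ is horizontal, so $\Gamma$ has index at most two in $\Stab(v_m)$. Thus $v_n$ is the only vertex fixed by $\Stab(v_m)$.

Suppose $v_m$ is Seifert. If $\Gamma$ is not virtually abelian, the same argument gives $\Stab(v_m)\subset\Stab(v_n)$, and the two fibers are commensurable. Otherwise $Z$ is isotopic to a saturated submanifold, and both fibers generate the subgroup of $\Gamma$ which fixes the two edges. By (J2), $v_n$ is the only Seifert vertex whose fiber is commensurable with that of $v_m$.

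A Klein vertex is the midpoint of its two neighbors, to which the previous rules apply.
\end{proof}

Edges are determined by their ends. So, for large $m$, distinct pieces of $V$ which meet a given compact set give distinct pieces $Y_m$ of $M_m$. Distinct components of $\A$ give distinct components of $\A_m$, annuli for annuli and tori for tori. Exhausting a piece by its intersections with the $P_i$, we also see that a window of $V$ is an $\R$-bundle over the base of $Y_m$, and that a flexible piece is Seifert fibered over a non compact base, with the same fiber as $Y_m$. The same holds in $V'$.

\subsection{Adapted submanifolds}

A full efficient Haken submanifold $P\subset V$ is \emph{adapted} if it meets $\A$, unless $\A$ is empty, and if its non empty intersections are as follows:
\begin{itemize}
\item[$\cdot$] with an annulus of $\A$, a single annulus, and with a torus of $\A$, the whole torus;
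\item[$\cdot$] with a window, an interval subbundle;
\item[$\cdot$] with a flexible piece, a connected saturated set which is full in this piece.
\end{itemize}

\begin{lem}\label{adapted}
The manifolds $V$ and $V'$ are exhausted by adapted submanifolds. If $P$ is adapted and meets the flexible piece $Y$, then for large $m$ the set $(P\cap Y_m)\times[-r,r]$ is isotopic to the preimage of a cut.
\end{lem}

\begin{proof}
Start from $P_i$. In each annulus that it meets, choose one subannulus containing the intersection, and choose each torus that it meets. In the windows and flexible pieces, choose sets of the required form which have these traces and contain the corresponding parts of $P_i$. Making them full may add finitely many tori. If such a torus borders a flexible piece on its other side, we add a collar there and connect it to the rest over a thin arc, which preserves fullness.

In a rigid piece, take the part of $P_i$ together with collars of the chosen traces, and compress its boundary inside the piece, away from $P_i$. Keep the component of the union which contains $P_i$, and add the relatively compact complementary components, which lie in rigid pieces. Call the result $P$.

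The parts of $\partial P$ in the pieces are $\pi_1$-injective. None is an annulus parallel into $\A$, since the region of parallelism would give a vertex of valence one in the minimal tree of $P_i$. No essential arc in such a part is homotopic into $\A$ either, since this forces the part to be a parallel annulus. So $\partial P$ is $\pi_1$-injective, and $P$ is adapted.

For the second claim we make $P\cap Y_m$ saturated, and show that each component $W$ of $Y_m-P$ meets the free boundary. Let $c$ be a fiber in $\partial W\cap\partial P$. By fullness, $c$ bounds a proper half open annulus in $Y-P$. Its lift gives a homotopy from $c$ to $\partial M_m$ in the complement of $P$. If $W$ missed the free boundary, it would meet $\A_m$ only in tori, because $P$ meets each annulus at most once. By \eqref{conn} the lifted homotopy would then end beyond a torus wall, contrary to (J3).

Now work in the base of $Y_m$. Slide the ends of the arcs which bound $P$ along the frontier to the free boundary, and band the closed curves which bound $P$ to the free boundary. The products of the resulting arcs with $I$ are disks which define the cut.
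\end{proof}

\subsection{Stabilization}

Let $C=P\times[-r,r]$ with $P$ adapted. By Lemma~\ref{graph}, the map
\begin{equation}\label{inj}
\pi_1(Y\times\R-C)\longrightarrow\pi_1(X_m-C)
\end{equation}
is injective if $Y$ is a piece of $M_m$ not contained in $P$, or a Haken submanifold containing $P$ in its interior. Indeed each component of the complement of $\wt P$ meets a lift of $Y$ in a connected set.

An embedding $e:C\to X'$ is \emph{good} if, for all large $m$, its lift to $X'_m$ is isotopic to $\Phi_m\circ u_m$, where $u_m$ is a diffeomorphism of $C$ equal to the identity near $\partial C$. Good embeddings in the other direction are defined with $\Phi_m^{-1}$.

\begin{prop}\label{stab}
After passing to a subsequence, $C$ has a good embedding. The same holds with $X$ and $X'$ exchanged.
\end{prop}

\begin{proof}
For each rigid piece $Y$ which meets $P$, choose a map $s$ from $Y$ to the corresponding piece $Y'$ which is equivariant and sends walls to the corresponding walls. Choose $C'=Q\times[-r',r']$, with $Q$ adapted, so large that $\bar h^{-1}(C)\subset\inte C'$, that $Q$ contains the sets $s(P\cap Y)$, and that $Q$ meets all pieces and components of $\A'$ which correspond to those met by $P$. Choose $k$ such that $C\cup\bar h(C')\subset\inte P_k\times\R$. For large $m$ we then have $\bar h_m^{-1}(C)\subset\inte C'$, and the restriction of $\bar h_m$ to $\partial C'$ is a fixed map into $P_k\times\R-C$.

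\medskip
\noindent\emph{Step 1: the sets $\Phi_m(C)$ are isotopic to a fixed submanifold $C''\subset\inte C'$.}

We argue separately over each piece of $M'_m$, with isotopies which keep the traces on the frontier concentric. By (F4) these isotopies extend over the collars, where the result is determined by the traces at the two ends.

\emph{Windows.} Here $\Phi_m(C)$ and $C'$ are both isotopic to concentric disk subbundles, and we take a fixed one inside $C'$.

\emph{Rigid pieces.} Here $\Phi_m=f_m\times(\pm\mathrm{id})$. Set $Z=P\cap Y$ and $S=\partial P\cap Y$. The maps $f_m|_S$ and $s|_S$ agree on fundamental groups and on walls, so they are homotopic with their boundaries kept in the frontier. By (F2), $f_n(S)$ is isotopic to a system $S''\subset\inte Q$, for one large $n$. The homotopy class of such a system is determined by its groups and walls. So Lemma~\ref{persist} shows that $S''$ is homotopic to $f_m(S)$ in $Y'_m$ for all $m\geq n$. By (F2) we can assume that $f_m(S)=S''$.

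If $f_m(Z)$ were not contained in $Q$, it would contain a component $W$ of $Y'_m-Q$. This component misses $\partial M'_m$, hence it misses the frontier annuli. It also misses the frontier tori, since those met by $f_m(Z)$ lie in $Q$. So $W$ is a relatively compact component of $\inte M'_m-Q$. This is impossible, because each component of $\partial Q$ is the origin of a proper ray in $V'-Q$, and this ray lifts. Thus $f_m(Z)$ is a union of components of $Q\cap Y'$ cut along $S''$, and it is constant along a subsequence.

\emph{Flexible pieces.} By Lemma~\ref{adapted}, $\Phi_m(C)$ and $C'$ lie, up to isotopy, over cuts $H_1$ and $H_2$ of the base $H$ of $Y'_m\times I$. By (F1), $H_2$ can be regarded as independent of $m$. At infinity $\Phi_m^{-1}$ agrees up to homotopy with $\bar h_m$, which maps the complement of $C'$ into the complement of $C$. So a loop over $\partial_0H$ which is trivial outside $C'$ is trivial outside $\Phi_m(C)$. By \eqref{inj} it is already trivial over $H-H_1$. Since the fiber has infinite order, we get $\kappa(H_2)\subset\kappa(H_1)$. By Lemma~\ref{cuts} we can assume that $H_1$ is a cut of $H_2$.

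Loops over $\partial_0H$ generate the group over $H-H_2$. So $\Phi_m^{-1}$, corrected by this isotopy, and $\bar h_m$ induce the same homomorphism on this group, up to conjugation. By \eqref{inj}, the kernel of $\pi_1\partial_0H_2\to\pi_1(H_2-H_1)$ is therefore determined by the fixed map $\bar h:\partial C'\to P_k\times\R-C$. It does not depend on $m$. By Lemma~\ref{cuts} applied in $H_2$, neither does the isotopy class of $H_1$.

\medskip
\noindent\emph{Step 2: the parametrizations.}

Compose $\Phi_m$ with a move to get a diffeomorphism $\Psi_m$ such that $\Psi_m(C)=C''$. By fullness, the group $\pi_1DM'_m$ maps onto $\pi_1(X'_m-C')$ and onto $\pi_1(X'_m-C'')$. This has two consequences. First, $\Psi_m^{-1}$ and $\bar h_m$ induce the same homomorphism on $\pi_1(X'_m-C')$, up to conjugation. Second, $\pi_1\partial C'\to\pi_1(C'-\inte C'')$ is onto. Indeed, the groups of $X'_m-C'$ and $X'_m-C''$ split in the same way along $\partial Q$, and the two splittings differ only in these vertex groups.

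Using \eqref{inj}, we obtain a homomorphism $\lambda:\pi_1\partial C''\to\pi_1(P_k\times\R-C)$ which does not depend on $m$, and which is conjugate in $\pi_1(X_m-C)$ to
$$(\Psi_m^{-1})_*:\pi_1\partial C''\longrightarrow\pi_1\partial C .$$
The group $\pi_1(X_m-C)$ splits along the surfaces $\partial P$, with $\pi_1\partial C$ as a vertex group. The image of $\lambda$ is the group of a closed aspherical three-manifold. So it fixes no edge of the Bass--Serre tree, and it fixes exactly one vertex. This vertex lies in the subtree of $\pi_1(P_k\times\R-C)$, hence it does not depend on $m$. The isomorphisms $(\Psi_m^{-1})_*$ therefore differ by inner automorphisms of $\pi_1\partial C$. By (F1) the diffeomorphisms $\Psi_m:\partial C\to\partial C''$ are isotopic. This means that $\Psi_n|_C$ is good for large $n$.

The argument is symmetric in $X$ and $X'$.
\end{proof}

\subsection{Proof of Proposition~\ref{haken}}

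By a diagonal extraction, Proposition~\ref{stab} holds for all members of two adapted exhaustions. We check the hypothesis of Lemma~\ref{zigzag} for good embeddings.

Let $e:C\to X'$ be good, and let $e':C'\to X$ be good, with $C'$ as large as required. Choose $n$ such that $C$ and the equivariant lift of $e'e(C)$ lie in $\inte P_n\times\R$. Take $m\ge n$ large, with associated diffeomorphisms $u_m$ and $u'_m$. Replacing $e'$ by the good embedding $e'\circ(u'_m)^{-1}$, we make $e'e$ isotopic to $u_m$ in $X_m$.

Lift this isotopy to $X_n$. There is a diffeomorphism from $X_n$ to $\inte P_n\times\R$ which is the identity on a given compact subset of the latter. So $e'e$ is isotopic to $u_m$ in $X$. Composing $e'$ with $eu_m^{-1}e^{-1}$, extended by the identity, we obtain a good embedding $e'$ such that $e'e$ is isotopic to the inclusion. In the other direction we argue in the same way, lifting to the covering with group $\pi_1Q_n\subset G_m$.

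Lemma~\ref{zigzag} gives an orientation preserving diffeomorphism $\Phi:X\to X'$. For each compact set and each large $m$, the restriction of $\Phi$ to this set lifts, and extends to a diffeomorphism $\Psi:X_m\to X'_m$ equal to $\Phi_m$ at infinity.

It remains to prove that $(\bar h\Phi)_*|_G$ is conjugate to the inclusion of $G$ in $E(X)$. Fix $C_0=P_i\times[-i,i]$, and a set $C_1\supset C_0$ of the same form which contains $(\bar h\Phi)^{-1}(C_0)$. Represent $G_n$ by finitely many loops above $C_1$, and choose $\Psi$ for a compact set containing $C_1$ and these loops. The map $\bar h_m\Psi$ is properly homotopic to the identity, and sends $X_m-C_1$ into $X_m-C_0$. Since the group at infinity maps onto $\pi_1(X_m-C_1)$, it induces the same homomorphism as the inclusion, up to conjugation.

Taking $m$ large and using \eqref{inj}, we find an element of $F(C_0)$ which conjugates our two homomorphisms $G\to F(C_0)\rtimes G$ on $G_n$. By Lemma~\ref{graph}, this element is unique if $G_n$ fixes at most one element of $O(P_i)$. This holds for large $n$. Otherwise each $G_n$ would lie in a conjugate of a surface group of $\partial P_i$, with bounded index over a surface group of $\partial P_1$, and $G$ would be finitely generated. By uniqueness, the conjugating elements do not depend on $n$ and are compatible as $i$ varies. They define the desired element of $F(X)$. \qed

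\section{Proof of Theorem~\ref{thm2}}\label{sec-proof}

We return to $X=N\times\R$ and $X'=N'\times\R$. Let $h:X\to X'$ be the given homeomorphism or proper homotopy equivalence. After a reflection of $\R$, it has degree one. We identify both fundamental groups with $\pi$, and choose $U$ and $U'$ by Proposition~\ref{atoms}.

\subsection{Matching the atoms}

A nontrivial group $G_a$ is an increasing union of finitely presented freely indecomposable groups other than $\Z$. By Lemma~\ref{props}(b), the nontrivial groups $G_a$ are therefore the same for $N$ and $N'$. Those of punctured atoms are recognized by being finite or having nonzero third homology. By Lemma~\ref{props}(a), the numbers of atoms $S^2\times\R$ are equal. So we can identify the two $\pi$-sets $\Lambda$, respecting the kinds of atoms.

\begin{prop}\label{match}
There is an orientation preserving diffeomorphism $\Phi_0:U\times\R\to U'\times\R$, whose lift maps $\wt X_a$ to $\wt X'_a$, such that for each $a$ the homomorphisms $(\Phi_0)_*$ and $h_*$ from $G_a$ to $E(X')$ are conjugate.
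\end{prop}

\begin{proof}
There is nothing to prove if $G_a=1$, so we assume $G_a\ne1$.

\emph{Localization.} Let $C'$ be a member of the product exhaustion of $U'\times\R$. The group $E(X')$ acts on the tree of the free product $F(C')=\ast_bF_b(C')$. Its white vertices are the elements $x$, and its black vertices of type $b$ are the cosets $xF_b(C')$. Collapse the edges at the black vertices of type $a$. By Lemma~\ref{props}(b), an element lying over $G_a-\{1\}$ fixes no edge of the collapsed tree. So it fixes at most one vertex, necessarily of type $a$. By Kurosh's theorem, the image of any section $G_a\to E(X')$ fixes exactly one vertex. By uniqueness, these vertices are compatible as $C'$ grows. Hence every such section is conjugate into $E(X'_a)$.

Suppose that the atom is of Haken type. The group $E(X_a)$ acts on this tree by means of $h_*$, through some quotient $F_a(C)\rtimes G_a$. Each edge $\Omega$ of the graph of Lemma~\ref{graph} for $X_a$ transports the copy of $G_a$ at the bottom to a section $s_\Omega$. This section agrees with the copy at the top on $\Stab(\Omega)$, which contains a surface group. So all these sections fix the same vertex. The generators $\Omega\,\Omega'^{-1}$ of $F_a(C)$ conjugate $s_{\Omega'}$ to $s_\Omega$, so they fix it too. Thus $h_*$ maps $E(X_a)$ into a conjugate of $E(X'_a)$. The same applies to its inverse, and we obtain an isomorphism $E(X_a)\to E(X'_a)$. By Section~\ref{sec-inf}, it is induced by a proper homotopy equivalence $h_a:X_a\to X'_a$.

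Suppose that the atoms are punctured, with closed manifolds $A$ and $A'$, and write $G=G_a$. Then $E(X'_a)=G^+\ast G^-$ is the free product of the copies of $G$ at the top and at the bottom. Each of the two copies in $E(X_a)$ is mapped to a conjugate of $G^+$ or of $G^-$. Let $\varepsilon=\pm$ be such that the top goes to $G^\varepsilon$.

\emph{Orientations.} The group $F(C')\rtimes\pi$ is obtained from $\pi$ by amalgamating one group $F_a(C')\rtimes G_a$ along $G_a$ for each atom. By the Mayer--Vietoris sequence,
$$H_3\big(F(C')\rtimes\pi\big)/H_3(\pi)=\bigoplus_{a\in\Lambda/\pi}H_3\big(F_a(C')\rtimes G_a\big)/H_3(G_a).$$
The fundamental class $[\partial C']$ of the end is the sum of the classes of the atoms. The map $h_*$ preserves this class, and we have just seen that it respects the summands. So it preserves the class of each atom.

For an atom of Haken type, this says that $h_a$ has degree one, and Proposition~\ref{haken} gives $\Phi_0$. For a punctured atom, it suffices to find a diffeomorphism $f:A\to A'$ of degree $\varepsilon$ which induces the identity of $G$, and to take $\Phi_0=f\times(\varepsilon\,\mathrm{id})$. If $G$ is infinite, we have just obtained $[A]=\varepsilon[A']$ in $H_3(G)$. Then $f$ exists, because an isomorphism between the groups of closed aspherical three-manifolds is induced by a diffeomorphism. If $G$ is finite, then $h$ is a homeomorphism and the next lemma applies.
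\end{proof}

\begin{lem}\label{finite}
If $G$ is finite and $h$ is a homeomorphism, there is a diffeomorphism $A\to A'$ of degree $\varepsilon$ which induces the identity of $G$.
\end{lem}

\begin{proof}
We use the invariants $\rho_g$, $g\ne1$, of a closed three-manifold with a $G$-covering. If the covering bounds a $G$-covering of a compact topological four-manifold, $\rho_g$ is the $g$-signature of the latter, see \cite[\S14B]{Wall}. These invariants are additive under connected sums. For a spherical space form on which $g$ has rotation angles $\theta_1$ and $\theta_2$, we have $\rho_g=\cot(\theta_1/2)\cot(\theta_2/2)$, up to a universal sign \cite{AB}.

Replace $N$ and $N'$ by their coverings with group $G$, and lift $h$. They are now connected sums of $A$ and $A'$ with simply connected open manifolds. Let $C'=A'_0\times I$, where $A'_0$ is $A'$ minus an open ball, so that $\pi_1(X'-C')=G^+\ast G^-$. By Proposition~\ref{atoms} applied to the simply connected summand, there are arbitrarily large compact submanifolds $K\subset N$ whose double is the connected sum of $A$, of $-A$ and of copies of $S^1\times S^2$. Choose $C=K\times[-r,r]$ with $C'\subset\inte h(C)$, and set $W=h(C)-\inte C'$.

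The group $\pi_1(X-C)$ is the free product of the top, the bottom and a free group. Both $G^+$ and $G^-$ come from infinity, so they lift to this group. Since the top goes to $G^\varepsilon$, the bottom goes to $G^{-\varepsilon}$.

Consider the $G$-covering of $W$ defined by the homomorphism $G^+\ast G^-\to G$ which is the identity on $G^\varepsilon$ and trivial on $G^{-\varepsilon}$. Its intersection form vanishes. Indeed, the upper and lower halves of $X'-C'$ have simply connected intersection. So the second homology of any covering of $X'-C'$ is generated by cycles in these halves, and such cycles can be translated off any compact set. We conclude that $\rho_g(A)=\rho_g(\varepsilon A')$ for all $g\neq1$.

Let $g$ have order $p$, with rotation numbers $(a,b)$ for $A$ and $(a',b')$ for $\varepsilon A'$. These are units modulo $p$. The equalities for the powers of $g$ amount to
$$(t^a+t^b)(1+t^{a'+b'})=(t^{a'}+t^{b'})(1+t^{a+b})\quad\text{in }\Z[t]/(t^p-1).$$
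The monomial $t^a$ must occur on the right. Exchanging the entries of a pair, or changing both signs, does not change the conjugacy class in $SO(4)$. Up to these operations, we therefore have $a=a'$. Then $t^b+t^{2a+b'}=t^{b'}+t^{2a+b}$, which gives $b=b'$.

The two representations of $G$ thus have the same character, and they are conjugate in $O(4)$. A conjugating matrix of negative determinant would force all $\rho_g$ to vanish. Then $G=\{\pm1\}$, and we can use the identity matrix instead.
\end{proof}

\subsection{Connections}

To extend $\Phi_0$, we have to decide where to send the paths which go from one atom to another. Let $C'_i=P'_i\times[-i,i]$ be the exhaustion of $U'\times\R$, and $F_{a,i}=F_a(C'_i)$. We use three kinds of simply connected base points in $\wt X'-\wt C'_i$: the top, denoted by $\infty$; the top of $\wt X$ mapped by $h$, denoted by $*$; and the top of $\wt X_a$ mapped by $\Phi_0$, denoted by $*_a$. Paths are considered up to homotopy.

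\begin{defn}
A \emph{connection of level $i$} is a $\pi$-equivariant family of paths $q_{ab}$ from $*_a$ to $*_b$ in $\wt X'-\wt C'_i$ such that $q_{ab}q_{bc}=q_{ac}$. It is \emph{free} if $\pi_1(\wt X'-\wt C'_i,*_a)$ is the free product of the groups $q_{ab}\,\pi_1(\wt X'_b-\wt C'_i,*_b)\,q_{ab}^{-1}$, $b\in\Lambda$.
\end{defn}

The map $h$ provides connections, but they need not be free when $N$ contains essential spheres. We repair this with the help of the following lemma, where a superscript denotes fixed elements.

\begin{lem}\label{ML}
For each $i$ there exists $k>i$ such that, for all $a$, all subgroups $\Gamma\subset G_a$ and all $l\ge k$, the groups $F_{a,k}^\Gamma$ and $F_{a,l}^\Gamma$ have the same image in $F_{a,i}$.
\end{lem}

\begin{proof}
Only the finitely many atoms of Haken type which meet $P'_i$ matter, and we can assume $\Gamma\ne1$. Let $O_l=\pi_0(\wt U'_a-\wt P'_l)$. By Lemma~\ref{graph}, $F_{a,l}^\Gamma$ is the group of the graph with edges $O_l^\Gamma$. Its image is determined by the image of $O_l^\Gamma$ in $O_i$, and is trivial unless $\Gamma$ fixes two elements of $O_i$.

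In that case each $\Omega\in O_i^\Gamma$ has a $\Gamma$-invariant boundary plane, which covers a component $S$ of $\partial P'_i$. The set $\Omega$ contains an element of $O_l^\Gamma$ if and only if $\Gamma\subset\pi_1S$ is homotopic into $\partial P'_l$ in $P'_l-\inte P'_i$. By (F5) this means that $\Gamma$ is carried by an essential subsurface $S_l\subset S$. The families of subgroups so defined decrease with $l$, and a decreasing sequence of essential subsurfaces stabilizes up to isotopy and redundant annuli.
\end{proof}

\begin{prop}\label{connection}
After passing to a subsequence of the exhaustion, there are free connections of all levels, each of which induces the previous one.
\end{prop}

\begin{proof}
We arrange that $k=i+1$ in Lemma~\ref{ML}. A \emph{label of level $i$ at $a$} is a path from $\infty$ to $*_a$ in $\wt X'_a-\wt C'_i$. The group $F_{a,i}$ acts simply transitively on these labels. A \emph{labelled tree} is a $\pi$-tree with an equivariant family of distinct, non adjacent \emph{marked} vertices $v_a$, and an equivariant choice of a label at $a$ for each edge at $v_a$.

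A labelled tree defines a connection. Follow the segment from $v_a$ to $v_b$, and write the label of the edge when entering a marked vertex, and its inverse when leaving one. This connection is free. Indeed, seen from $\infty$, it conjugates $F_{b,i}$ by a product of elements of groups $F_{c,i}$ for which $v_c$ is closer to $v_a$ than $v_b$ is. By induction on the distance, these conjugations define an automorphism of the free product of Lemma~\ref{props}(d).

Labelled trees exist at every level. Proposition~\ref{match} gives a $G_a$-invariant path $r_a$ from $*$ to $*_a$, and we choose these paths equivariantly. Take the paths $x$ from $*$ to $\infty$ as white vertices, and join each of them to the black vertices $(b,xF_{b,i})$. This is a tree by Lemma~\ref{props}(d). Let $v_a$ be the black vertex of type $a$ whose neighbors are the paths $r_ap^{-1}$, where $p$ runs over the labels at $a$. The corresponding edge receives the label $p$.

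We now construct labelled trees $\mathcal T_i$ of level $i+1$, such that $\mathcal T_i$ and $\mathcal T_{i+1}$ induce the same connection at level $i$. These connections prove the proposition.

Given $\mathcal T_i$, let $\mathcal S$ be any labelled tree of level $i+2$. Take one copy of $\mathcal S$ for each component of $\mathcal T_i$ minus its marked vertices. For each $a$, identify the vertices $v_a$ of those copies whose component is adjacent to $v_a$ in $\mathcal T_i$, and mark the resulting vertex. We get a $\pi$-tree $\mathcal T_{i+1}$. Its edges at $v_a$ are the pairs formed by an edge of $\mathcal T_i$ and an edge of $\mathcal S$ at $v_a$.

The stabilizer $\Gamma$ of such a pair fixes both labels $p$ and $p'$. At level $i+1$ they differ by an element of $F_{a,i+1}^\Gamma$. By Lemma~\ref{ML} there exists $z\in F_{a,i+2}^\Gamma$ such that $zp'$ agrees with $p$ at level $i$. We give the label $zp'$ to one edge in each orbit, and extend equivariantly. Collapsing the copies of $\mathcal S$ shows that the connection at level $i$ has not changed.
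\end{proof}

\subsection{Attaching the handles}

Set $C_i=\Phi_0^{-1}(C'_i)$. A path in $\wt X-\wt C_i$ with ends in $\wt U\times\R$ is homotopic to a product of paths in the sets $\wt X_a-\wt C_i$, and of paths in the top going from some $\wt X_a$ to some $\wt X_b$. Map the former by $\Phi_0$, and replace the latter by the paths $q_{ab}$ of Proposition~\ref{connection}. By Lemma~\ref{props}(d) this is well defined, and it is bijective because the connection is free.

By equivariance we obtain bijections $\theta_i$ between the classes of paths in $X-C_i$ with ends in $U\times\R$ and the classes of paths in $X'-C'_i$ with ends in $U'\times\R$. They respect composition, extend $\Phi_0$, and are compatible as $i$ varies.

Fix a spin structure on $X$. By Lemma~\ref{props}(a), its image under $\Phi_0$ extends to a spin structure on $X'$. Fix also a lift of $\Phi_0$ to the spin bundles.

Let $W\subset X$ be a connected submanifold obtained by attaching one-handles to some $C_i$. Call an embedding $e:W\to X'$ \emph{admissible} if it agrees with $\Phi_0$ on $C_i$, if it sends the core $\gamma$ of each handle to an arc in the class $\theta_i(\gamma)$, and if the spin lift of $\Phi_0$ on $C_i$ extends to $e$. Every such $W$ has an admissible embedding: choose disjoint arcs by general position, and then choose their framings. Admissible embeddings into $X$ are defined with $\Phi_0^{-1}$ and $\theta_i^{-1}$.

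Let $e$ be admissible and $K\subset X'$ compact. Since $N'$ is built on $U'$, a move $g$ whose isotopy fixes $C'_i$ carries $K\cup e(W)$ into the interior of a manifold $W'$ obtained by attaching one-handles to some $C'_k$, $k>i$. Let $e':W'\to X$ be admissible.

A path in $W'-\inte C'_i$ with ends on $\partial C'_i$ is a product of cores and of paths in $C'_k-\inte C'_i$. So $e'$ acts on it as $\theta_i^{-1}$. The embedding $e'ge$ is therefore the identity on $C_i$, and sends each core of $W$ to an arc which is homotopic to it in $X-\inte C_i$. In dimension four, homotopic systems of arcs are isotopic. The normal framings of an arc are classified by $\pi_1SO(3)=\Z/2$, and they agree because of the spin condition. Hence $e'ge$ is isotopic to the inclusion.

The same holds with $X$ and $X'$ exchanged. Lemma~\ref{zigzag} gives a diffeomorphism $X\to X'$, and Theorem~\ref{thm2} is proved. \qed

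\section{Final remarks}

Torsion must be excluded in Theorem~\ref{thm2}(b). The punctured lens spaces $L(7,1)$ and $L(7,2)$ are properly homotopy equivalent, but their products with $\R$ are not homeomorphic, by Lemma~\ref{finite}.

If $\pi_1N$ is locally free, all atoms are simply connected. The top then provides the free connections, and no map $h$ is needed. In this case the diffeomorphism type of $N\times\R$ is determined by $\pi_1N$ and the rank of $H_2(N)$. For contractible $N$ we recover McMillan's theorem.

We have not treated non orientable space times. Theorem~\ref{thm1} applies to their orientation coverings. To descend from there, one would have to extend Sections~\ref{sec-atoms} to~\ref{sec-haken} to non orientable manifolds, which may contain two-sided projective planes.

\end{document}
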